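\documentclass{article}
\usepackage{amsmath,amssymb,theorem}
\usepackage[margin=3.5cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
{\theorembodyfont{\rmfamily}\newtheorem{remark}[theorem]{Remark}}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1} }{\ \rule{0.5em}{0.5em}\medskip}
\newcommand{\re}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cS}{\mathcal{S}}

\begin{document}

\title{The Multi-Bubble Problem With Density $|x|^p$ in $\re^n$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We solve the isoperimetric problem with density $|x|^p$ for clusters of up to $n$ bubbles in $\re^n$, for every $n\geq2$ and every real $p>0$. The least weighted perimeter needed to enclose and separate given weighted volumes is attained only by a standard bubble whose cells all meet at the origin. For two bubbles this was conjectured by Hirsch, Li, Petty and Xue. The interfaces may also carry different surface tensions, provided these are the edge lengths of a Euclidean simplex. The proof uses an inversion, a Bochner identity and the maximum principle. It needs no existence or regularity theory for minimizers.
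\end{abstract}

\section{Introduction}

Let $n\geq2$, $p>0$ and $1\leq k\leq n$. Fix linearly independent vectors $q_1,\dots,q_k\in\re^n$ and put $q_0=0$. For a partition $E=(E_0,\dots,E_k)$ of $\re^n$, with $E_0$ playing the role of the exterior, define
$$
V_i(E)=\int_{E_i}|x|^p\,dx\quad(1\leq i\leq k),\qquad
P(E)=\sum_{0\leq i<j\leq k}|q_i-q_j|\int_{\Sigma_{ij}(E)}|x|^p\,d\sigma .
$$
Here $\Sigma_{ij}(E)$ is the interface between $E_i$ and $E_j$, and $\sigma$ is the surface measure. If the $q_i$ are the vertices of a regular simplex with unit edges, then $P$ is the total weighted area of the interfaces. For $\kappa\in(0,\infty)^k$ and $\kappa_0=0$ let
\begin{equation}\label{eq:model}
E^\kappa_i=\left\{x:\ \langle q_i,x\rangle-\kappa_i|x|^2>\langle q_j,x\rangle-\kappa_j|x|^2\ \text{ for all }j\neq i\right\}.
\end{equation}
The interfaces of $E^\kappa$ lie on spheres or hyperplanes through the origin. We shall prove that
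\begin{equation}\label{eq:intro}
P(E)\geq P(E^\kappa)\qquad\text{whenever}\qquad V(E)=V(E^\kappa),
\end{equation}
and that equality holds only if $E$ is the image of $E^\kappa$ under an orthogonal map.

Much is now known about a single set when perimeter and volume are weighted by powers of $|x|$. Csat\'o \cite{Csato} treated the perimeter density $|x|^p$ in the plane by complex analysis, and asked about higher dimensions and other pairs of weights. After the work of Alvino, Brock, Chiacchio, Mercaldo and Posteraro \cite{ABCMP}, Fan, Li and Zhang \cite{FLZ} have shown, for nonnegative perimeter exponents, that centered balls are optimal up to their stability threshold. Equal weights $|x|^p$ lie beyond that threshold. In this case the minimizers are the balls whose boundary passes through the origin. This is due to Dahlberg, Dubbs, Newkirk and Tran \cite{DDNT} for $n=2$, and to Boyer, Brown, Chambers, Loving and Tammen \cite{BBCLT} for all $n$. It is the case $k=1$ of \eqref{eq:intro}.

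For two volumes, Hirsch, Li, Petty and Xue \cite{HLPX} conjectured that the minimizer with density $|x|^p$ is the Euclidean double bubble with its singular sphere passing through the origin. They verified that this cluster is in equilibrium, and raised the question whether the least perimeter increases with the volumes. To our knowledge the conjecture has remained open, even in the plane. We prove it together with its analogue for all $k\leq n$, and we answer the question.

Without density, the double bubble theorem is due to Hutchings, Morgan, Ritor\'e and Ros \cite{HMRR} in $\re^3$ and to Reichardt \cite{Reichardt} in $\re^n$. Lawlor \cite{Lawlor} extended it to unequal surface tensions. Milman and Neeman solved the Gaussian multi-bubble problem \cite{MN1}, and the Euclidean one for $k\leq\min(4,n)$ \cite{MN2}. Very recently Wang \cite{Wang} proved Sullivan's conjecture for all $k\leq n+1$, in $\re^n$ and on the sphere.

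As in \cite{Csato}, we begin with the inversion $x\mapsto x/|x|^2$, which makes the interfaces of $E^\kappa$ flat. We then extend volumes and perimeter to a half-space by Poisson kernels, and show that the isoperimetric deficit is a supersolution of a linear elliptic equation. The general scheme is taken from Wang \cite{Wang}: concavity of an assignment value in the Gram matrix of the sites gives a first moment inequality, which is then used along an orbit of conformal maps. No result of \cite{Wang} is used, since we have to work in the possibly fractional dimension $n+p$. We obtain the required concavity from a Bochner identity for skew-symmetric matrix fields (Lemma \ref{lem:walls}). That argument is in the spirit of H\"ormander's $L^2$ method, of the Bochner method of Shenfeld and van Handel \cite{SvH}, and of the stability theorem of Milman and Xu \cite{MX}. The idea of composing the model profile with an extension of the characteristic function goes back to the semigroup proofs of Bakry and Ledoux \cite{BL}.

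\section{A Weighted Isoperimetric Inequality for Clusters}

A \emph{cluster} is a partition $E=(E_0,\dots,E_k)$ of $\re^n$ into sets of locally finite perimeter in $\re^n\setminus\{0\}$, such that $0<V_i(E)<\infty$ for $1\leq i\leq k$. Sets are identified up to null sets, and $\Sigma_{ij}(E)=\partial^*E_i\cap\partial^*E_j$. The cells need not be bounded or connected. We refer to \cite{Maggi} for the basic facts on sets of finite perimeter.

\begin{theorem}\label{thm:main}
Let $n\geq2$, $p>0$ and $1\leq k\leq n$. For $V\in(0,\infty)^k$ define
\begin{equation}\label{eq:profile}
\cI(V)=(2n+p-2)\min_{\kappa\in(0,\infty)^k}\left\{\int_{\re^n}\max_{0\leq i\leq k}\big(\langle q_i,x\rangle-\kappa_i|x|^2\big)\,|x|^{p-2}dx+\langle\kappa,V\rangle\right\}.
\end{equation}

(i) There is exactly one $\kappa\in(0,\infty)^k$ with $V(E^\kappa)=V$. It is the minimum point in \eqref{eq:profile}, and $P(E^\kappa)=\cI(V)$.
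\smallskip

(ii) Every cluster $E$ with $V(E)=V$ satisfies $P(E)\geq\cI(V)$.
\smallskip

(iii) Equality holds in (ii) if and only if $E=OE^\kappa$ for some $O\in O(n)$.
\end{theorem}

\begin{remark}
(a) For $k=2$ the theorem covers all surface tensions which satisfy the strict triangle inequalities.

(b) Suppose that $p$ is an integer. Invert a cluster, take its product with $\re^p$, and invert again in $\re^{n+p}$. Up to constant factors, $V$ and $P$ become the unweighted volumes and perimeter. For integer $p$ and equal tensions, (ii) can therefore also be deduced from \cite{Wang}. This observation explains the kernels used below. No such reduction is available for the other values of $p$.

(c) We make no claim for $k>n$. A standard bubble with $k=n+1$ has no point at which all cells meet.
\end{remark}

Throughout, $N=n+p$, so that $N>2$, and $C$ denotes various positive constants. We start with some notation for polyhedral partitions of $\re^m$, where $m$ will be $n$ or $n+1$. Given $c_1,\dots,c_k\in\re^m$ and $s\in\re^k$, put $c_0=0$, $s_0=0$ and
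$$
\psi_{c,s}(x)=\max_{0\leq i\leq k}\big(\langle c_i,x\rangle+s_i\big),\qquad \cF_\rho(c,s)=\int_{\re^m}\psi_{c,s}\,\rho\,dx .
$$
Suppose that $c_1,\dots,c_k$ are linearly independent. Let $\Omega_i=\Omega_i(c,s)$ be the open set where the maximum is attained only at the index $i$. It is a translate of the convex cone $\Omega_i(c,0)$. Any two cells share a wall $\Sigma_{ij}$, which we take relatively open. We write $l_{ij}=|c_j-c_i|$, and $\nu_{ij}=(c_j-c_i)/l_{ij}$ for the outer normal of $\Omega_i$ on $\Sigma_{ij}$. The first and second derivatives of $\cF_\rho$ in the direction $(\dot c,\dot s)$ are
\begin{align}
\cF_\rho'&=\sum_i\int_{\Omega_i}\big(\langle\dot c_i,x\rangle+\dot s_i\big)\rho\,dx,\label{eq:F1}\\
\cF_\rho''&=\sum_{i<j}\frac1{l_{ij}}\int_{\Sigma_{ij}}\big(\langle\dot c_j-\dot c_i,x\rangle+\dot s_j-\dot s_i\big)^2\rho\,d\sigma.\label{eq:F2}
\end{align}
Formula \eqref{eq:F1} needs only that $(1+|x|)\rho$ is integrable. We use \eqref{eq:F2} in two cases: for Schwartz functions $\rho$, and with $\dot c=0$ for two explicit densities which are smooth on the support of $\psi_{c,s}$. In these cases an affine change of variables shows that $\cF_\rho$ is smooth in the parameters which are varied. If $\nabla\rho_1=-x\rho$, the divergence theorem gives for every matrix $B$
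\begin{equation}\label{eq:F3}
\sum_i\int_{\Omega_i}\langle Bc_i,x\rangle\rho\,dx=\sum_{i<j}l_{ij}\langle B\nu_{ij},\nu_{ij}\rangle\int_{\Sigma_{ij}}\rho_1\,d\sigma .
\end{equation}

We denote the inversion by $y=x/|x|^2$. If it maps $E$ to $F$, then
\begin{equation}\label{eq:inv}
V_i(E)=\int_{F_i}|y|^{-N-n}dy,\qquad P(E)=\int|y|^{2-N-n}d\pi_F ,
\end{equation}
where $\pi_F$ is the measure equal to $|q_i-q_j|\,\sigma$ on $\Sigma_{ij}(F)$. Equivalently, $\pi_F$ is the total variation of $\sum q_i\chi_{F_i}$. We write $F^t$ for the partition with cells $\Omega_i(q,t)$. The image of $E^\kappa$ is $F^{-\kappa}$.
\medskip

\begin{proof}[Proof (Theorem \ref{thm:main} Part (i)).]
With $\rho=|y|^{-N-n}$, the expression in braces in \eqref{eq:profile} is $\Theta(\kappa)=\cF_\rho(q,-\kappa)+\langle\kappa,V\rangle$. It is strictly convex by \eqref{eq:F2}, and $\nabla\Theta=V-V(E^\kappa)$ by \eqref{eq:F1}. Keeping only the indices $0$ and $i$ in the maximum, we get
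\begin{equation}\label{eq:coercive}
\Theta(\kappa)\geq C^{-1}\kappa_i^{1-N}+\kappa_iV_i .
\end{equation}
So $\Theta$ has exactly one critical point, which is its minimum point. There $\Theta=\sum_i\int_{F_i^{-\kappa}}\langle q_i,y\rangle\rho\,dy$. By \eqref{eq:F3} and \eqref{eq:inv} this equals $P(E^\kappa)/(N+n-2)$.
\end{proof}

The main ingredient for Parts (ii) and (iii) is the following Poincar\'e inequality on the union of the walls.

\begin{lemma}\label{lem:walls}
Let $m\geq3$, and let $\rho,\rho_1,\rho_2$ be positive Schwartz functions on $\re^m$ such that
$$
\nabla\rho_1=-x\rho,\qquad\nabla\rho_2=-x\rho_1,\qquad\rho\rho_2\leq\rho_1^2,\qquad\rho_1\leq C\rho .
$$
Let $c_1,\dots,c_k$ be linearly independent, $s\in\re^k$, and let $H$ be a symmetric matrix. Then there is $b\in\re^k$ such that, with $b_0=0$,
\begin{multline}\label{eq:walls}
\sum_{i<j}l_{ij}\int_{\Sigma_{ij}}\Big(\langle H\nu_{ij},x\rangle+\frac{b_j-b_i}{l_{ij}}\Big)^2\rho\,d\sigma\\
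\leq\sum_{i<j}l_{ij}\Big(|H\nu_{ij}|^2-\langle H\nu_{ij},\nu_{ij}\rangle^2\Big)\int_{\Sigma_{ij}}\rho_1\,d\sigma .
\end{multline}
\end{lemma}

\begin{proof}
In the first three steps $\psi$ is a smooth function whose Hessian $A$ satisfies $C^{-1}\leq A\leq C$. We write $|M|_A^2=\tr(M^TAM)$. For a field $K$ of skew-symmetric matrices we put
$$
D_\alpha=(\dv K)_\alpha=\partial_\beta K_{\alpha\beta},\qquad TK=-\frac1\rho\dv(\rho_1K)=Kx-\frac{\rho_1}{\rho}D,\qquad\Lambda K=AK+KA,
$$
with summation over repeated Greek indices. We regard $\Lambda K$ as a $2$-form.
\smallskip

\textit{Step 1.} We show that every smooth compactly supported $K$ satisfies
\begin{equation}\label{eq:bochner}
\int\rho_1|K|_A^2\leq\int\rho\,\langle A\,TK,TK\rangle+C\int\rho_2|d(\Lambda K)|^2 .
\end{equation}
Set
$$
X=A_{\alpha\gamma}K_{\gamma\tau}x_\beta\,\partial_\tau K_{\alpha\beta},\qquad
Y=A_{\alpha\gamma}K_{\gamma\tau}\,\partial_\tau D_\alpha,\qquad
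R=A_{\alpha\gamma}\,\partial_\tau K_{\alpha\beta}\,\partial_\beta K_{\gamma\tau}.
$$
We integrate by parts three times, using $x\rho=-\nabla\rho_1$ and $x\rho_1=-\nabla\rho_2$. No derivative of $A$ survives, because $\nabla A$ is totally symmetric and is each time contracted with a skew pair of indices. We obtain
\begin{align*}
\int\rho\,\langle AKx,Kx\rangle&=\int\rho_1\big(|K|_A^2+X+\langle AKx,D\rangle\big),\\
\int\rho_1X&=\int\rho_2(R+Y),\\
\int\rho_1\langle AKx,D\rangle&=\int\rho_2\big(\langle AD,D\rangle+Y\big).
\end{align*}
Expanding the square therefore gives the identity
$$
\int\rho\,\langle A\,TK,TK\rangle=\int\rho_1|K|_A^2+\int\rho_2R+\int\Big(\frac{\rho_1^2}{\rho}-\rho_2\Big)\langle AD,D\rangle .
$$
The last term is nonnegative. It remains to check that $R\geq-C|d(\Lambda K)|^2$ at each point. Choose coordinates in which $A$ is diagonal at that point, with entries $\lambda_\alpha$, and suspend the summation convention. The terms of $R$ with a repeated index among $\alpha,\beta,\tau$ vanish or are nonnegative. For three distinct indices $\alpha,\beta,\gamma$ let $w=(\partial_\gamma K_{\alpha\beta},\partial_\alpha K_{\beta\gamma},\partial_\beta K_{\gamma\alpha})$. Their contribution to $R$ is $-2B(w,w)$, where $B$ is the symmetric bilinear form given by
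$$
B(w,w)=\lambda_\alpha w_1w_3+\lambda_\beta w_1w_2+\lambda_\gamma w_2w_3 .
$$
The derivatives of $A$ also cancel in the cyclic sum defining $d(\Lambda K)$. Hence, with $\mathbf 1=(1,1,1)$,
$$
(d\Lambda K)_{\alpha\beta\gamma}=(\lambda_\alpha+\lambda_\beta)w_1+(\lambda_\beta+\lambda_\gamma)w_2+(\lambda_\gamma+\lambda_\alpha)w_3=2B(w,\mathbf 1).
$$
The matrix of $B$ has trace zero and positive determinant, so its signature is $(+,-,-)$. Since $B(\mathbf 1,\mathbf 1)=\lambda_\alpha+\lambda_\beta+\lambda_\gamma>0$, it follows that $B(w,w)\leq B(w,\mathbf 1)^2/B(\mathbf 1,\mathbf 1)$. This proves \eqref{eq:bochner}.
\smallskip

\textit{Step 2.} Let $\eta$ be a smooth compactly supported vector field with $\dv(\rho\eta)=0$. We find a smooth $K$ such that
\begin{equation}\label{eq:solve}
TK=\eta,\qquad\int\rho_1|K|_A^2\leq\int\rho\,\langle A\eta,\eta\rangle .
\end{equation}
By the Poincar\'e lemma with compact supports, $TK=\eta$ has a smooth compactly supported solution. Let $K$ be the distributional solution which minimizes $\int\rho_1|K|_A^2$. For every totally skew test tensor $S$, the field $\rho_1^{-1}\partial_\gamma S_{\alpha\beta\gamma}$ lies in the kernel of $T$ and is thus orthogonal to $K$. This says that $d(\Lambda K)=0$.

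The first order system $TK=\eta$, $d(\Lambda K)=0$ has injective symbol. Indeed, let $\zeta\neq0$, $K\zeta=0$ and $\zeta\wedge\Lambda K=0$. Then $\Lambda K=\zeta\wedge\zeta'$ for some $\zeta'$, and so $2|K|_A^2=\tr(K^T\Lambda K)=0$. By elliptic regularity $K$ is smooth.

Apply \eqref{eq:bochner} to $\chi_rK$, where $\chi_r(x)=\chi(x/r)$ and $\chi$ is a cutoff function equal to $1$ near $0$. We have
$$
T(\chi_rK)=\chi_r\eta-\frac{\rho_1}{\rho}K\nabla\chi_r,\qquad d\Lambda(\chi_rK)=d\chi_r\wedge\Lambda K .
$$
Since $\rho_2\leq\rho_1^2/\rho\leq C\rho_1$, the terms containing $\nabla\chi_r$ tend to zero as $r\to\infty$. This gives \eqref{eq:solve}.
\smallskip

\textit{Step 3.} Let $\varphi$ be a bounded continuous function. An integration by parts, justified by the same cutoffs, and the identity $\tr(AK)=0$ give
$$
\int\rho\,\langle\eta,H\nabla\psi\rangle=\int\rho_1\tr(K^THA)=-\int\rho_1\tr\big((H-\varphi\,\mathrm{Id})AK\big).
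$$
By the Cauchy--Schwarz inequality and \eqref{eq:solve},
\begin{equation}\label{eq:linear}
2\int\rho\,\langle\eta,H\nabla\psi\rangle\leq\int\rho\,\langle A\eta,\eta\rangle+\int\rho_1|H-\varphi\,\mathrm{Id}|_A^2 .
\end{equation}

\textit{Step 4.} Take for $\psi$ a mollification of $\psi_{c,s}$ at scale $\delta$ plus $\delta|x|^2$, and let $\delta\to0$. Then \eqref{eq:linear} holds for $\psi_{c,s}$, whose Hessian is the measure equal to $l_{ij}\,\nu_{ij}\otimes\nu_{ij}\,\sigma$ on $\Sigma_{ij}$. Now let $\varphi$ converge boundedly to $\langle H\nu_{ij},\nu_{ij}\rangle$ on each $\Sigma_{ij}$. The last term of \eqref{eq:linear} tends to the right-hand side of \eqref{eq:walls}, which we call $J$.

Let $\mathcal H$ be the $L^2$ space of the measure equal to $l_{ij}\rho\,\sigma$ on $\Sigma_{ij}$, $i<j$. Define $f,g\in\mathcal H$ by $f=\langle\eta,\nu_{ij}\rangle$ and $g=\langle H\nu_{ij},x\rangle$ on $\Sigma_{ij}$. On $\Omega_i$ we have $\rho\langle\eta,H\nabla\psi_{c,s}\rangle=\dv(\langle Hc_i,x\rangle\rho\eta)$. So \eqref{eq:linear} becomes
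\begin{equation}\label{eq:dual}
-2\langle f,g\rangle_{\mathcal H}\leq\|f\|_{\mathcal H}^2+J .
\end{equation}
Let $\mathcal G\subset\mathcal H$ be the finite dimensional space of the functions $(b_j-b_i)/l_{ij}$. A function $f$ belongs to $\mathcal G^\perp$ exactly when the flux of $\rho f\nu_{ij}$ out of each cell vanishes. The functions in $\mathcal G^\perp$ which are smooth and compactly supported in the walls are dense in $\mathcal G^\perp$.

Each such $f$ comes from a field $\eta$ as in Step 2. To see this, extend $\rho f\nu_{ij}$ constantly along $\nu_{ij}$ and cut it off at a small distance from the wall. The divergence of the resulting field $W$ has compact support in the open cells and integral zero over each of them. Cells are connected, so $\dv W=\dv W'$ for a smooth field $W'$ compactly supported in the cells. Take $\rho\eta=W-W'$.

Hence \eqref{eq:dual} holds for all $f\in\mathcal G^\perp$. Taking for $-f$ the projection of $g$ on $\mathcal G^\perp$, we get $\operatorname{dist}(g,\mathcal G)^2\leq J$. This is \eqref{eq:walls}.
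\end{proof}

Let $\cS$ be the set of $v\in\re^k$ with all $v_i>0$ and $v_0:=1-\sum_{i\geq1}v_i>0$. Let $\rho$ be a rotation invariant probability density with finite first moment. For $v\in\cS$ and arbitrary $c_1,\dots,c_k$, the \emph{assignment value} is
\begin{equation}\label{eq:assign}
\cA_\rho(c,v)=\min_{s\in\re^k}\big\{\cF_\rho(c,s)-\langle s,v\rangle\big\}.
\end{equation}
By Jensen's inequality the expression in braces is at least $\min_{i\geq0}v_i\cdot\max_i|s_i|$, so the minimum is attained. For every partition $G$ whose cells have masses $v_0,\dots,v_k$,
\begin{equation}\label{eq:weak}
\sum_i\int_{G_i}\langle c_i,x\rangle\rho\,dx\leq\cA_\rho(c,v).
\end{equation}
Suppose that the $c_i$ are independent. By \eqref{eq:F1}, $s$ is a minimizer exactly when the cells $\Omega_i(c,s)$ have masses $v_i$. Equality in \eqref{eq:weak} then means that $G_i=\Omega_i(c,s)$ up to $\rho$-null sets. By rotation invariance, $\cA_\rho$ depends on $c$ only through the Gram matrix $\Gamma=(\langle c_i,c_j\rangle)_{1\leq i,j\leq k}$, and it does so continuously.

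Let $\mu$ be the probability measure on the open unit ball $B_1^{n+1}$ of $\re^{n+1}$ with density proportional to $(1-|\xi|^2)^{p/2-1}$. For fixed $v$ we write $\cA(\Gamma)$ for its assignment value.

\begin{proposition}\label{prop:concave}
Let $\hat c_1,\dots,\hat c_k\in\re^{n+1}$ be independent, with Gram matrix $\hat\Gamma$. Suppose that the cells $\Omega_i(\hat c,\hat s)$ have $\mu$-measures $v_i$ and that all their walls meet $B_1^{n+1}$. Let $\Gamma\neq\hat\Gamma$ be positive semidefinite and $\Gamma_\theta=(1-\theta)\hat\Gamma+\theta\Gamma$. Then $\theta\mapsto\cA(\Gamma_\theta)$ is concave on $[0,1]$, and strictly concave near $0$.
\end{proposition}

\begin{proof}
\textit{Step 1.} Let $G(r)$, $r\in\re$, be the multiple of $(1-2r)_+^{p/2+1}$ for which $G''(|\xi|^2/2)$ is the density of $\mu$. Let $G_\delta$ be the convolution of $G$ with a Gaussian of variance $\delta$. Define $\rho,\rho_1,\rho_2$ as $G_\delta'',-G_\delta',G_\delta$ evaluated at $|\xi|^2/2$, all multiplied by the constant which makes $\int\rho=1$.

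Since $G$ and $-G'$ are log-concave, so are $G_\delta$ and $-G_\delta'$, by Pr\'ekopa's theorem. The first fact gives $\rho\rho_2\leq\rho_1^2$. The second shows that $\rho_1/\rho$ is nonincreasing in $|\xi|$. Thus Lemma \ref{lem:walls} applies. As $\delta\to0$, $\rho$ tends to the density of $\mu$ in $L^1((1+|\xi|)d\xi)$. Therefore $a_\delta(\theta):=\cA_\rho(\Gamma_\theta,v)$ tends to $\cA(\Gamma_\theta)$.
\smallskip

\textit{Step 2.} Fix $\theta\in[0,1)$. Let $c$ have Gram matrix $\Gamma_\theta$, and let $s$ be the minimizer in \eqref{eq:assign}. By \eqref{eq:F2} and the implicit function theorem, $a_\delta$ is smooth near $\theta$. Choose a symmetric $H$ with $\langle Hc_i,c_j\rangle=(\Gamma-\hat\Gamma)_{ij}$, and take $b$ from Lemma \ref{lem:walls}. The vectors $(\mathrm{Id}+\tau H)^{1/2}c_i$ have Gram matrix $\Gamma_{\theta+\tau}$. Hence, for small $|\tau|$,
$$
a_\delta(\theta+\tau)\leq\cF_\rho\big((\mathrm{Id}+\tau H)^{1/2}c,\ s+\tfrac\tau2b\big)-\langle s+\tfrac\tau2b,v\rangle ,
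$$
with equality at $\tau=0$. We differentiate twice, using \eqref{eq:F1}, \eqref{eq:F2}, and \eqref{eq:F3} with $B=H^2$. This shows that $4a_\delta''(\theta)$ is at most the left-hand side of \eqref{eq:walls} minus $\sum l_{ij}|H\nu_{ij}|^2\int_{\Sigma_{ij}}\rho_1\,d\sigma$. By the lemma,
\begin{equation}\label{eq:strict}
a_\delta''(\theta)\leq-\frac14\sum_{i<j}\frac1{l_{ij}^3}\Big(\frac{d\,l_{ij}^2}{d\theta}\Big)^2\int_{\Sigma_{ij}}\rho_1\,d\sigma\leq0 .
\end{equation}
Concavity follows by letting $\delta\to0$.
\smallskip

\textit{Step 3.} For $\mu$ and $\hat c$, the minimizer $\hat s$ in \eqref{eq:assign} is unique. Indeed, by the equality case of \eqref{eq:weak}, any other minimizer has the same cells in $B_1^{n+1}$, and hence the same walls. Choose $c$ continuous in $\theta$, with $c=\hat c$ at $\theta=0$. Then the minimizers $s$ of Step 2 tend to $\hat s$ as $(\delta,\theta)\to(0,0)$. All walls of the limit meet $B_1^{n+1}$, where $\rho_1$ converges locally uniformly to a positive function. So the integrals in \eqref{eq:strict} are bounded from below for small $\delta$ and $\theta$. The derivatives $dl_{ij}^2/d\theta$ are constants, and they are not all zero because $\Gamma\neq\hat\Gamma$. Thus $a_\delta''\leq-C^{-1}$ on an interval $[0,\theta_0]$ independent of small $\delta$.
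\end{proof}

We now return to $\re^n$ and regularize the weights in \eqref{eq:inv}. Let $d\omega=a(1+|y|^2)^{-(N+n)/2}dy$ be a probability measure, and put $a'=a/(N+n-2)$. For a partition $F$ of $\re^n$ into sets of locally finite perimeter, and for $y\in\re^n$, $\eps>0$, define
\begin{align*}
U_i(y,\eps)&=a\int_{F_i}\frac{\eps^N\,dz}{(\eps^2+|z-y|^2)^{(N+n)/2}},\\
h_F(y,\eps)&=a'\int\frac{\eps^{N-2}\,d\pi_F(z)}{(\eps^2+|z-y|^2)^{(N+n-2)/2}} .
\end{align*}
We call $F$ \emph{admissible} if all its cells have positive measure and $h_F(0,1)<\infty$. Then $U=(U_1,\dots,U_k)$ takes its values in $\cS$. The two kernels have the form familiar from \cite{CS}. With $\Delta$ the Laplacian in $(y,\eps)$, a direct computation gives
\begin{equation}\label{eq:pde}
\Delta U+\frac{1-N}{\eps}\,\partial_\eps U=0,\qquad\cD h_F=0,\qquad\text{where }\ \cD=\Delta+\frac{3-N}{\eps}\,\partial_\eps .
\end{equation}
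Let $I(v)=\cA_\omega(q,v)$, and put
$$
\Psi_F(y,\eps)=\frac1\eps\,I\big(U(y,\eps)\big).
$$
For the rescaled partition $\tilde F=(F-y)/\eps$ we have
\begin{equation}\label{eq:scale}
U(y,\eps)=\omega(\tilde F),\qquad\eps\Psi_F(y,\eps)=\Psi_{\tilde F}(0,1),\qquad\eps h_F(y,\eps)=h_{\tilde F}(0,1).
\end{equation}
By \eqref{eq:F1}, \eqref{eq:F2} and \eqref{eq:assign}, the map $t\mapsto v=\omega(F^t)$ is a diffeomorphism of $\re^k$ onto $\cS$. Its derivative $L$ is symmetric and positive definite. Moreover $\nabla I=-t$ and $\nabla^2I=-L^{-1}$, so $I$ is smooth and concave. Formula \eqref{eq:F3} gives $I(v)=h_{F^t}(0,1)>0$. Translates and dilates of $F^t$ are again of this form. Therefore
\begin{equation}\label{eq:modeleq}
\Psi_{F^t}=h_{F^t}\qquad\text{for every }t\in\re^k .
\end{equation}

\begin{proposition}\label{prop:sub}
If $F$ is admissible, then $\cD\Psi_F\geq0$. If $\cD\Psi_F(0,1)=0$, then $F=OF^t$ for some $O\in O(n)$ and $t\in\re^k$.
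\end{proposition}

\begin{proof}
\textit{Step 1.} By \eqref{eq:scale} it suffices to work at $(0,1)$. Let $v=\omega(F)=\omega(F^t)$, and let $L$ be the matrix belonging to this $t$. Let $M$ be the $k\times(n+1)$ matrix with rows $\nabla U_i(0,1)$. By \eqref{eq:pde} and the chain rule,
\begin{equation}\label{eq:DPsi}
\cD\Psi_F(0,1)=(N-1)I(v)-\tr(M^TL^{-1}M).
\end{equation}
Put $\hat c_i=(q_i,-t_i)\in\re^{n+1}$, and let $\hat\Gamma$ be the Gram matrix of these vectors. Rescaling $F^t$ at $(y,\eps)$ replaces $t_i$ by $(t_i+\langle q_i,y\rangle)/\eps$. So for $F^t$ the rows of $M$ are $\sum_jL_{ij}\hat c_j$. Applying \eqref{eq:DPsi} to $F^t$, and using \eqref{eq:modeleq} and \eqref{eq:pde}, we find
\begin{equation}\label{eq:trace}
(N-1)I(v)=\tr(L\hat\Gamma).
\end{equation}

\textit{Step 2.} We write $M$ as a matrix of first moments of $\mu$. Let $e=(0,\dots,0,1)$, and parametrize $B_1^{n+1}$ by the chords issuing from $e$:
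$$
\xi=e+\frac{2r}{1+|z|^2}\,(z,-1),\qquad z\in\re^n,\quad0<r<1 .
$$
Then $1-|\xi|^2=4r(1-r)/(1+|z|^2)$ and $d\xi=2^{n+1}r^n(1+|z|^2)^{-n-1}dr\,dz$. Hence, under $\mu$, the variables $z$ and $r$ are independent. The law of $z$ is $\omega$, and $r$ has the beta distribution with parameters $n+\frac p2$ and $\frac p2$. In particular the mean of $2r$ is $(N+n)/N$.

Let $\hat F_i$ be the union of the chords with $z\in F_i$. Then $\mu(\hat F_i)=v_i$, and
\begin{equation}\label{eq:moment}
\nabla U_i(0,1)=\int_{F_i}\Big(Ne+(N+n)\frac{(z,-1)}{1+|z|^2}\Big)d\omega(z)=N\int_{\hat F_i}\xi\,d\mu .
\end{equation}
The number $\langle\hat c_i,\xi\rangle+t_i$ is a positive multiple of $\langle q_i,z\rangle+t_i$, with a factor independent of $i$. So $F^t$ lifts to the partition $\Omega_i(\hat c,t)\cap B_1^{n+1}$, and all walls of the latter meet the ball. By Step 1 and \eqref{eq:moment}, its first moments are $N^{-1}\sum_jL_{ij}\hat c_j$. It follows that $N\cA(\hat\Gamma)=\tr(L\hat\Gamma)$.
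\smallskip

\textit{Step 3.} Let $\Gamma$ be positive semidefinite. Choose a symmetric $H$ with $\langle H\hat c_i,\hat c_j\rangle=(\Gamma-\hat\Gamma)_{ij}$. For small $\theta\geq0$ we have
$$
\cA(\Gamma_\theta)\leq\cF_\mu\big((\mathrm{Id}+\theta H)^{1/2}\hat c,\,t\big)-\langle t,v\rangle,
$$
with equality at $\theta=0$. By \eqref{eq:F1} and Step 2, the derivative of the right-hand side at $0$ is $\frac1{2N}\tr(L(\Gamma-\hat\Gamma))$. Proposition \ref{prop:concave} now yields
\begin{equation}\label{eq:tangent}
N\cA(\Gamma)\leq\tfrac12\tr(L\hat\Gamma)+\tfrac12\tr(L\Gamma),
\end{equation}
with equality only if $\Gamma=\hat\Gamma$.

Take for $c_i$ the rows of $L^{-1}M$, and for $\Gamma$ their Gram matrix. By \eqref{eq:moment} and \eqref{eq:weak},
\begin{equation}\label{eq:chain}
\tr(L\Gamma)=\tr(M^TL^{-1}M)=N\sum_i\int_{\hat F_i}\langle c_i,\xi\rangle\,d\mu\leq N\cA(\Gamma).
\end{equation}
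Together with \eqref{eq:tangent} this gives $\tr(M^TL^{-1}M)\leq\tr(L\hat\Gamma)$. By \eqref{eq:DPsi} and \eqref{eq:trace}, $\cD\Psi_F(0,1)\geq0$.
\smallskip

\textit{Step 4.} Suppose that $\cD\Psi_F(0,1)=0$. Then equality holds in \eqref{eq:tangent} and \eqref{eq:chain}. So $\Gamma=\hat\Gamma$, the $c_i$ are an orthogonal image of the $\hat c_i$, and $\hat F_i=\Omega_i(c,t)\cap B_1^{n+1}$ up to null sets. Each $\hat F_i$ is mapped into itself by the contractions with center $e$. Hence $e$ lies in the closure of every $\Omega_i(c,t)$, that is, $\langle c_i,e\rangle+t_i=0$. Thus $c_i=(q_i',-t_i)$, where the $q_i'$ have the same Gram matrix as the $q_i$. Consequently $F_i=\Omega_i(q',t)$ and $q_i'=Oq_i$ for some $O\in O(n)$.
\end{proof}

The next lemma controls the boundary behaviour of $\Psi_F$.

\begin{lemma}\label{lem:rough}
(i) There is a constant $C$ such that $\Psi_F\leq Ch_F$ for all admissible $F$.
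\smallskip

(ii) Let $G$ be a partition in which $G_i$ and $G_j$ are complementary half-spaces and the other cells are empty. Then $\limsup I(v)\leq h_G(0,1)$ as $v\in\cS$ tends to $\omega(G)$.
\end{lemma}

\begin{proof}
Write $\omega_1=a'(1+|y|^2)^{-(N+n-2)/2}$.
\smallskip

\textit{Step 1.} Let $v=\omega(F^t)$ and $r=\operatorname{dist}(0,F^t_l)$. The cell $F^t_l$ contains a translate of a fixed open cone with vertex at distance $r$ from the origin. So $v_l\geq C^{-1}(1+r)^{-N}$. Each wall of this cell lies in a hyperplane and outside $B_r$. Hence
\begin{equation}\label{eq:smallwall}
\int_{\partial F^t_l}\omega_1\,d\sigma\leq C(1+r)^{1-N}\leq Cv_l^{1-1/N}.
\end{equation}
In the situation of (ii), the contribution to $I(v)=h_{F^t}(0,1)$ of all walls other than $\Sigma_{ij}$ therefore tends to zero. The hyperplane containing $\Sigma_{ij}$ bounds a half-space whose measure lies between $v_i$ and $1-v_j$. The integral of $\omega_1$ over a hyperplane is a continuous function of this measure. This proves (ii).
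\smallskip

\textit{Step 2.} Let $Z$ be a set with $|Z\cap B_1|\leq|B_1|/2$. We claim that
\begin{equation}\label{eq:roughiso}
\omega(Z)^{1-1/N}\leq C\int_{\partial^*Z}\omega_1\,d\sigma .
\end{equation}
Let $f_j=|Z\cap B_{2^j}|/|B_{2^j}|$ for $j\geq0$, and let $j_0\leq\infty$ be the first index with $f_{j_0}>1/2$. For $j\leq j_0$ we have $1-f_j\geq2^{-n-1}$. The relative isoperimetric inequality in a ball then gives
$$
f_j^{1-1/N}\leq f_j^{1-1/n}\leq C2^{-j(n-1)}\sigma(\partial^*Z\cap B_{2^j}).
$$
Moreover $\omega(Z)\leq C\sum_j2^{-jN}f_j\leq C\sum_{j\leq j_0}2^{-jN}f_j$. Therefore
$$
\omega(Z)^{1-1/N}\leq C\sum_j2^{-j(N+n-2)}\sigma(\partial^*Z\cap B_{2^j}),
$$
which implies \eqref{eq:roughiso}.

Now let $F$ be admissible. All its cells except possibly one, say $F_{l_0}$, satisfy the assumption on $Z$. By \eqref{eq:smallwall} and \eqref{eq:roughiso},
$$
I(\omega(F))\leq C\sum_{l\neq l_0}\omega(F_l)^{1-1/N}\leq Ch_F(0,1).
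$$
Part (i) follows from \eqref{eq:scale}.
\end{proof}

\begin{proposition}\label{prop:compare}
If $F$ is admissible, then $\Psi_F\leq h_F$. If moreover $F$ is not of the form $OF^t$, then
$$
\liminf_{\eps\to0}\ \eps^{2-N}(h_F-\Psi_F)(0,\eps)>0 .
$$
\end{proposition}

\begin{proof}
\textit{Step 1.} Assume first that $F_1,\dots,F_k$ are bounded, so that $\pi_F$ is finite. Put
$$
w=(\Psi_F-h_F)_+,\qquad\Phi(\eps)=\int_{\re^n}w(y,\eps)\,dy .
$$
The function $\omega_1$ is integrable because $N>2$. By Fubini's theorem,
$$
\Phi(\eps)=\int\!\!\int\Big(\frac{\Psi_F}{h_F}-1\Big)_+(z+\eps y,\eps)\ \omega_1(y)\,dy\,d\pi_F(z).
$$
Lemma \ref{lem:rough} (i) shows that the positive part in the integrand is bounded. So $\Phi$ is bounded and continuous.

Fix $y$ and $z\in\Sigma_{ij}(F)$. By De Giorgi's blow-up theorem, $(F-z-\eps y)/\eps$ converges in $L^1_{\rm loc}$, as $\eps\to0$, to a partition $G$ as in Lemma \ref{lem:rough} (ii). By that lemma, \eqref{eq:scale} and the lower semicontinuity of the total variation,
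$$
\limsup_{\eps\to0}\eps\Psi_F(z+\eps y,\eps)\leq h_G(0,1)\leq\liminf_{\eps\to0}\eps h_F(z+\eps y,\eps).
$$
Dominated convergence gives $\Phi(0+)=0$.

By Proposition \ref{prop:sub}, $\dv(\eps^{3-N}\nabla w)\geq0$ in the sense of distributions. Test this with $\chi(y/r)\phi(\eps)$ and let $r\to\infty$. We get $(\eps^{3-N}\Phi')'\geq0$, which means that $\Phi$ is a convex function of $\eps^{N-2}\in(0,\infty)$. Being bounded, it is nonincreasing. Since $\Phi\geq0$ and $\Phi(0+)=0$, we conclude that $w=0$.
\smallskip

\textit{Step 2.} For general $F$, replace $F_i$ by $F_i\cap B_r$ for $i\geq1$. This increases $h_F(0,1)$ by at most $Cr^{1-N}$, and the masses converge as $r\to\infty$. So $\Psi_F(0,1)\leq h_F(0,1)$, and \eqref{eq:scale} gives the inequality at every point.
\smallskip

\textit{Step 3.} The function $g=h_F-\Psi_F$ satisfies $g\geq0$ and $\cD g\leq0$. If $F$ is not of the form $OF^t$, then $g\not\equiv0$ by Proposition \ref{prop:sub}. So $g>0$ by the strong maximum principle. Let $\phi>0$ be the first Dirichlet eigenfunction of a ball $B_r\subset\re^n$, with $r$ so large that its eigenvalue $\lambda$ is at most $N$. On $B_r\times(0,1)$ the function $g_0=\phi(y)(\eps^{N-2}+\eps^N)$ satisfies
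$$
\cD g_0=\phi(y)\,\eps^{N-2}\big(2N-\lambda(1+\eps^2)\big)\geq0 .
$$
It vanishes on the bottom and on the side of this cylinder, and $g\geq\delta g_0$ on the top for some $\delta>0$. By the maximum principle, $g(0,\eps)\geq\delta\phi(0)\eps^{N-2}$.
\end{proof}

We can now finish the proof of the main theorem.
\medskip

\begin{proof}[Proof (Theorem \ref{thm:main} Parts (ii) and (iii)).]
We may assume that $P(E)<\infty$. Let $F$ be the inverted partition. By \eqref{eq:inv} its cells have finite perimeter in punctured balls about the origin, and hence in the full balls. Thus $F$ is admissible. Let $\kappa$ be given by Part (i), and let $U^*$ be the extension belonging to $F^{-\kappa}$. By monotone convergence, as $\eps\to0$,
$$
\eps^{2-N}h_F(0,\eps)\to a'P(E),\qquad\eps^{-N}U_i(0,\eps)\to aV_i\quad(1\leq i\leq k).
$$
The same holds for $F^{-\kappa}$. In view of \eqref{eq:modeleq}, $\eps^{1-N}I(U^*(0,\eps))\to a'P(E^\kappa)$.

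The ratios $U_i(0,\eps)/U_i^*(0,\eps)$ tend to $1$ for every $i$, including $i=0$. So, given $\delta\in(0,1)$, for small $\eps$ we have $U(0,\eps)=(1-\delta)U^*(0,\eps)+\delta v'$ with $v'\in\cS$. Since $I$ is concave and positive, $I(U)\geq(1-\delta)I(U^*)$ at $(0,\eps)$. The same is true with $U$ and $U^*$ interchanged. Therefore
$$
\lim_{\eps\to0}\eps^{2-N}(h_F-\Psi_F)(0,\eps)=a'\big(P(E)-P(E^\kappa)\big).
$$
Proposition \ref{prop:compare} now gives (ii), and shows that equality forces $F=OF^t$. In that case all $t_i$ are negative. Otherwise the origin would lie in the closure of a cell $F_i$ with $i\geq1$, and $V_i(E)$ would be infinite. The uniqueness in Part (i) gives $t=-\kappa$, that is, $E=OE^\kappa$. The converse is clear.
\end{proof}

\section{Applications: Double Bubbles, Least Perimeter and Immiscible Fluids}

Consider the partition of the sphere $S^n$ into the Voronoi cells of the vertices of a regular $k$-simplex centered at $0$. A \emph{standard $k$-bubble} is its image under a conformal map onto $\re^n\cup\{\infty\}$ which sends an interior point of one cell to infinity, see \cite{MN2}. For $k\leq n$ all $k+1$ cells meet along an $(n-k)$-dimensional sphere.

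\begin{corollary}\label{cor:standard}
Let $n\geq2$, $p>0$ and $k\leq n$. In $\re^n$ with density $|x|^p$, the cluster of least perimeter with $k$ given volumes is unique up to $O(n)$. It is a standard $k$-bubble whose $k+1$ cells all meet at the origin. In particular, the conjecture of \cite{HLPX} is true: the optimal double bubble consists of three spherical caps, one possibly flat, which meet at $120$ degrees along an $(n-2)$-sphere through the origin.
\end{corollary}

\begin{proof}
Let $q_0,\dots,q_k$ span a regular simplex with unit edges. Stereographic projection from a point common to all cells maps the Voronoi partition onto a rotated copy of $F^0$. The cluster $E^\kappa$ arises from $F^0$ by a translation and an inversion, and $E^\kappa_1,\dots,E^\kappa_k$ are bounded. So it is a standard bubble. Every cell of $F^{-\kappa}$ is unbounded, so every cell of $E^\kappa$ has the origin in its closure. Now apply Theorem \ref{thm:main}.
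\end{proof}

Next we answer the monotonicity question of \cite{HLPX}.

\begin{corollary}
The least perimeter $\cI$ is smooth, strictly concave, and strictly increasing in each volume. More precisely, $\partial\cI/\partial V_i=(2n+p-2)\kappa_i$.
\end{corollary}

\begin{proof}
By \eqref{eq:F2}, the integral in \eqref{eq:profile} is a smooth function of $\kappa$ with positive definite Hessian. The statements follow by differentiating \eqref{eq:profile} at the minimum point.
\end{proof}

Finally we let $p$ tend to $0$. The resulting inequality is known for $k=2$ \cite{Lawlor} and for equal tensions \cite{Wang}. We are not aware of an earlier statement for $k\geq3$ and unequal tensions.

\begin{corollary}
Let $p=0$, $n\geq2$ and $k\leq n$, and let the surface tensions $|q_i-q_j|$ be the edge lengths of any nondegenerate $k$-simplex. Then $E^\kappa$ has the least energy $P$ among all clusters with the same volumes.
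\end{corollary}

\begin{proof}
The proof of Theorem \ref{thm:main} (i) used only $N>1$, so it is valid for $p=0$. Let $E$ be a cluster with $P(E)<\infty$. Its volumes are finite, so the area of $\partial B_r\setminus E_0$ tends to zero along a sequence $r\to\infty$. Since $\cI$ is continuous, we may therefore assume that $E_1,\dots,E_k$ are bounded.

The volumes and the perimeter of $E$ with density $|x|^p$ then converge to the unweighted ones as $p\to0$. The corresponding convex functions $\Theta$ converge pointwise, hence locally uniformly, and they satisfy \eqref{eq:coercive} with a uniform constant. So their minima converge, and Theorem \ref{thm:main} (ii) passes to the limit.
\end{proof}

\begin{thebibliography}{99}
\small

\bibitem{ABCMP} Alvino A., Brock F., Chiacchio F., Mercaldo A. and Posteraro M.R., Some isoperimetric inequalities on $\re^N$ with respect to weights $|x|^\alpha$, \textit{J. Math. Anal. Appl.} \textbf{451} (2017), 280--318.

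\bibitem{BL} Bakry D. and Ledoux M., L\'evy--Gromov's isoperimetric inequality for an infinite dimensional diffusion generator, \textit{Invent. Math.} \textbf{123} (1996), 259--281.

\bibitem{BBCLT} Boyer W., Brown B., Chambers G.R., Loving A. and Tammen S., Isoperimetric regions in $\re^n$ with density $r^p$, \textit{Anal. Geom. Metr. Spaces} \textbf{4} (2016), 236--265.

\bibitem{CS} Caffarelli L. and Silvestre L., An extension problem related to the fractional Laplacian, \textit{Comm. Partial Differential Equations} \textbf{32} (2007), 1245--1260.

\bibitem{Csato} Csat\'o G., An isoperimetric problem with density and the Hardy Sobolev inequality in $\re^2$, \textit{Differential Integral Equations} \textbf{28} (2015), 971--988.

\bibitem{DDNT} Dahlberg J., Dubbs A., Newkirk E. and Tran H., Isoperimetric regions in the plane with density $r^p$, \textit{New York J. Math.} \textbf{16} (2010), 31--51.

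\bibitem{FLZ} Fan S., Li G.-D. and Zhang J., Symmetry and symmetry breaking for the general-$p$ Caffarelli--Kohn--Nirenberg inequality, preprint, arXiv:2611.38792.

\bibitem{HLPX} Hirsch J., Li K., Petty J. and Xue C., The optimal double bubble for density $r^p$, \textit{Rose-Hulman Undergrad. Math. J.} \textbf{22} (2021).

\bibitem{HMRR} Hutchings M., Morgan F., Ritor\'e M. and Ros A., Proof of the double bubble conjecture, \textit{Ann. of Math.} (2) \textbf{155} (2002), 459--489.

\bibitem{Lawlor} Lawlor G.R., Double bubbles for immiscible fluids in $\re^n$, \textit{J. Geom. Anal.} \textbf{24} (2014), 190--204.

\bibitem{Maggi} Maggi F., \textit{Sets of finite perimeter and geometric variational problems}, Cambridge University Press, 2012.

\bibitem{MN1} Milman E. and Neeman J., The Gaussian double-bubble and multi-bubble conjectures, \textit{Ann. of Math.} (2) \textbf{195} (2022), 89--206.

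\bibitem{MN2} Milman E. and Neeman J., The structure of isoperimetric bubbles on $\re^n$ and $\mathbb S^n$, \textit{Acta Math.} \textbf{234} (2025), 71--188.

\bibitem{MX} Milman E. and Xu B., Standard bubbles (and other M\"obius-flat partitions) on model spaces are stable, preprint, 2025.

\bibitem{Reichardt} Reichardt B.W., Proof of the double bubble conjecture in $\re^n$, \textit{J. Geom. Anal.} \textbf{18} (2008), 172--191.

\bibitem{SvH} Shenfeld Y. and van Handel R., Mixed volumes and the Bochner method, \textit{Proc. Amer. Math. Soc.} \textbf{147} (2019), 5385--5402.

\bibitem{Wang} Wang Z., Sullivan's multi-bubble isoperimetric conjecture and its spherical analogue, preprint, arXiv:2612.10723.

\end{thebibliography}
\end{document}
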